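# The driven Anderson model in the Kondo regime: An exactly solvable pump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport through a Kondo dot is studied for strong, nonadiabatic voltage pulses. We find a family of pulses, Lorentzian at zero temperature, for which the time-dependent current is given exactly by the equilibrium Green function of the dot. This holds for all widths, temperatures and ratios of the tunnel couplings, and no other waveform obeys the same formula. For the Anderson model at zero temperature we bound the correction to the transferred charge by the static charge susceptibility. Pulses of alternating sign give an exact Kondo pump at zero average bias. Its charge per cycle, integrated over the logarithm of the width, is independent of the Kondo temperature. For a harmonic drive the pump requires unequal tunnel couplings.

---

A quantum dot irradiated in the Kondo regime combines photon-assisted tunneling [1] with strong correlations far from equilibrium. Hettler and Schoeller [2] treated this problem for the infinite-$U$ Anderson model, keeping the dc components of the non crossing approximation. They predicted side peaks of the Kondo resonance, which were later observed [3], and a dc current at zero bias, the Kondo pump. The driven dot has since been studied by perturbation theory [4], by the time-dependent non crossing approximation [5], by scaling and Fermi liquid arguments [6], and by truncated Floquet renormalization group equations [7,8]. Rectification at small static bias is known from Fermi liquid theory [9].

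Exact results exist at the Toulouse point, where a special anisotropy reduces the problem to free fermions [10], and for a contact so weak that it only probes the equilibrium dot [1,11]. Lorentzian pulses, which excite clean electrons called levitons [12,13], have been applied to the Anderson model to second order in $U$ [14], and to a quantum Hall contact at a free fermion point [15]. To our knowledge no exact expression has been available for an isotropic Kondo dot with two comparable contacts, when both the amplitude and the rate of the drive are of the order of the Kondo temperature $T_K$.

In this letter we give such an expression and use it to calculate the Kondo pump throughout the crossover. The idea is simplest at zero temperature. A Lorentzian pulse adds one electron of each spin to the left lead, and each electron enters either the channel coupled to the dot or the decoupled one. If both enter the coupled channel, they form a pure charge excitation which the local spin cannot see. If only one does, it meets the dot in equilibrium. The current measures the interference of these alternatives and therefore involves only the equilibrium scattering amplitude. We first prove this at all temperatures, then bound the effect of charge fluctuations, and finally turn to other waveforms.

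We consider the Anderson Hamiltonian in the wide band limit,

$$
H=H_0+\epsilon_d\hat n+U\hat n_\uparrow\hat n_\downarrow+\sqrt\Gamma\sum_\sigma\left[d^\dagger_\sigma\psi_\sigma(0)+{\rm h.c.}\right]. \tag{1}
$$

Here $H_0$ describes the leads $\alpha=L,R$, unfolded into right-moving fields $c_{\alpha\sigma}(x)$, and $\hbar=k_B=e=v_F=1$. We write

$$
\Gamma=\Gamma_L+\Gamma_R,\qquad p_\alpha=\Gamma_\alpha/\Gamma,\qquad q=p_Lp_R,\qquad y=p_R-p_L .
$$

The dot couples to $\psi=\sqrt{p_L}\,c_L+\sqrt{p_R}\,c_R$, while $\eta=\sqrt{p_R}\,c_L-\sqrt{p_L}\,c_R$ is free [16]. Spin indices are dropped where possible.

Let $\dot\phi_\alpha(t)$ be the potential of lead $\alpha$ relative to the dot, so that the bias is $V=\dot\phi_L-\dot\phi_R$. The usual canonical transformation moves the drive into the tunneling amplitudes. Absorbing $e^{-i\phi_\alpha(t-x)}$ into $c_\alpha(x)$ then moves it into the state of the incoming electrons. The Hamiltonian (1) is static, and the fields arriving at the dot are in a Gaussian state with

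$$
f_\alpha(t,t')=\langle c_\alpha^{{\rm in}\dagger}(t')c^{\rm in}_\alpha(t)\rangle=e^{-i\phi_\alpha(t)}f(t-t')e^{i\phi_\alpha(t')},\qquad f(\tau)=\frac{iT}{2\sinh\pi T(\tau+i0)} . \tag{2}
$$

The Fourier transform $f(E)$ is the Fermi function. As usual, we assume that the dot was coupled in the remote past and has forgotten its initial state.

The equation of motion gives $\psi^{\rm out}=\psi^{\rm in}-i\sqrt\Gamma\,d$. Since $d(t)$ anticommutes with later incoming and earlier outgoing fields,

$$
K(t,t')\equiv\tfrac12\langle\{\psi^{\rm in}(t)-\psi^{\rm out}(t),\psi^{{\rm in}\dagger}(t')\}\rangle=\tfrac{i}{2}\Gamma\,G^r(t,t'), \tag{3}
$$

where $G^r$ is the retarded Green function of the dot. Let $I_\alpha$ be the current leaving lead $\alpha$. The transport current is

$$
I=p_RI_L-p_LI_R=2\sqrt q\sum_\sigma{\rm Re}\,\langle\eta_\sigma^\dagger(\psi_\sigma^{\rm in}-\psi_\sigma^{\rm out})\rangle .
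$$

Contracting $\eta^\dagger$ by Wick's theorem gives the known formula [17]

$$
I(t)=8q\,{\rm Re}\int dt'\,K(t,t')D(t',t),\qquad D=f_L-f_R . \tag{4}
$$

The difficulty is that $K$ depends on the drive through the correlator $F=p_Lf_L+p_Rf_R$ of $\psi^{\rm in}$. We write $K(t-t')$ and $K(E)$ for its equilibrium value, so that ${\rm Re}\,K(E)=\frac\pi2\Gamma A_d(E)$, with $A_d$ the equilibrium spectral function.

In the Kondo limit the temperature and all energies of the drive are far below the charge excitation energies. The dot then acts through an exchange term $\vec S\cdot\psi^\dagger\vec\sigma\psi$ and a potential term $\psi^\dagger\psi$ [6,18]. Both are invariant under $\psi\to e^{-i\phi(t-x)}\psi$, which therefore maps solutions of the equations of motion onto solutions. Hence

$$
F\to e^{-i\phi(t)}Fe^{i\phi(t')}\quad\text{implies}\quad K\to e^{-i\phi(t)}Ke^{i\phi(t')} . \tag{5}
$$

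The current thus depends on $V$ alone, and we choose $\phi_R=0$, $\phi_L=\phi$.

The potential term only multiplies $\psi^{\rm out}$ by a phase [19], which the Friedel sum rule [18] relates to the ground state occupation $n$ of the dot:

$$
1-2K=-e^{i\pi n}(1-2K_0). \tag{6}
$$

Here $K_0$ belongs to the particle-hole symmetric Kondo model. In equilibrium $K_0(-E)=K_0(E)^*$ and $K_0(\infty)=0$, while $K_0(0)=1$ at $T=0$.

We now apply the pulse

$$
V(t)=\frac{2\pi T\sin2\pi Tw}{\cosh2\pi Tt-\cos2\pi Tw},\qquad e^{-i\phi(t)}=\frac{\sinh\pi T(t+iw)}{\sinh\pi T(t-iw)}, \tag{7}
$$

with any width $0<w<1/(2T)$. At $T=0$ this is the Lorentzian $2w/(t^2+w^2)$. The addition theorem for $\sinh$ shows that

$$
D(t,t')=u(t)u^*(t'),\qquad u(t)=\frac{\sqrt{(T/2)\sin2\pi Tw}}{\sinh\pi T(t-iw)} . \tag{8}
$$

At $T=0$ this factorization is the leviton property [12]. A Lorentzian loses it at $T>0$ [20]. The shape (7) retains it because it is the image of a leviton under the standard conformal map $t\to e^{2\pi Tt}$.

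Equation (8) gives $F=f+p_L\,uu^*$, and the main step is to find how the current depends on this weight. Give the two spins independent weights $p_\uparrow,p_\downarrow$, and define $a^\dagger_\sigma=\int dt\,u(t)\psi_\sigma^{{\rm in}\dagger}(t)$. Differentiating Wick's theorem gives, for any operator $Y$ of even fermion parity,

$$
\frac{\partial\langle Y\rangle}{\partial p_\sigma}=\langle\{a_\sigma,[Y,a^\dagger_\sigma]\}\rangle . \tag{9}
$$

Because $(a_\sigma^\dagger)^2=0$ and $\{a_\sigma,a_\sigma^\dagger\}$ is a number, the operator on the right commutes with $a^\dagger_\sigma$. The second derivative therefore vanishes, and $\langle Y\rangle$ is linear in each weight.

By Eqs. (3), (4) and (8), the spin-up current involves only $Y=\{\psi^{\rm in}_\uparrow(t)-\psi^{\rm out}_\uparrow(t),a_\uparrow^\dagger\}$. This operator itself commutes with $a^\dagger_\uparrow$. Its average is thus independent of $p_\uparrow$ and linear in $p_\downarrow$. Setting both weights equal to $p_L$, we obtain

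$$
\langle Y\rangle=p_R\,\langle Y\rangle_{F=f}+p_L\,\langle Y\rangle_{F=f_L}. \tag{10}
$$

This identity holds for every $U$ and $\epsilon_d$.

The first average in Eq. (10) is taken in equilibrium. In the Kondo limit the second is its gauge transform (5). Using $e^{i\phi}u=u^*$ we arrive at our central result,

$$
\boxed{\;I(t)=8q\,{\rm Re}\int dt'\,K(t-t')\left[p_R\,u^*(t)u(t')+p_L\,u(t)u^*(t')\right].\;} \tag{11}
$$

It is exact in the Kondo limit for all $wT_K$, $T/T_K$ and $\Gamma_L/\Gamma_R$. Apart from Eq. (10), we used only the covariance (5). The result therefore also holds with a Zeeman field, anisotropic exchange or a larger spin, if $K$ is averaged over the electron spin.

The Fourier transform of $u$ follows by summing the residues at $t=iw+im/T$. The transferred charge $Q=\int I\,dt$ becomes

$$
Q=4\pi\Gamma q\int dE\,A_d(E)\left[p_R\,\rho(E)+p_L\,\rho(-E)\right],\qquad
\rho(E)=\frac{\sin2\pi Tw}{\pi T}\,e^{-2wE}[1-f(E)]^2 . \tag{12}
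$$

For $w\to1/(2T)$ the pulse is weak, $\rho\propto-df/dE$, and we recover the linear conductance. At $T=0$ one has $\rho=2w\,e^{-2wE}\theta(E)$, so the pulse measures the equilibrium Green function at the imaginary times $\pm2w$.

To build a pump we alternate the pulses $V$ and $-V$, separated by much more than their width and the relaxation time of the dot. The average bias is zero. By Eq. (5) the reversed pulse is equivalent to the pulse (7) on the right lead. It transfers minus the charge (12), with $p_L$ and $p_R$ interchanged. The net charge per cycle is

$$
\begin{aligned}
Q_{\rm pump}&=4\pi\Gamma qy\int dE\,\rho(E)\,[A_d(E)-A_d(-E)]\\
&=16\,qy\sin(\pi n)\int dE\,\rho(E)\,{\rm Im}\,K_0(E),
\end{aligned} \tag{13}
$$

where we used Eq. (6). The pump is driven by the asymmetry of the Kondo resonance, as proposed in Ref. [2]. It is a universal function of $wT_K$ and $T/T_K$, multiplied by one factor for the contacts and one for the gate voltage.

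At $T=0$ we normalize $T_K$ by $K_0=1+iE/(2T_K)+\dots$, as in Ref. [21]. At high energies the leading logarithm is $K_0\simeq(3\pi^2/16)/\ln^2(-iE/T_K)$ [18]. Therefore

$$
Q_{\rm pump}\simeq qy\sin(\pi n)\times\begin{cases}4/(wT_K), & wT_K\gg1,\\[2pt] 3\pi^3/\ln^3(1/wT_K), & wT_K\ll1.\end{cases} \tag{14}
$$

The area under the whole crossover curve can be found exactly. We have $\int_0^\infty\rho(E)\,dw/w=1/E$ for $E>0$. The Kramers–Kronig relation gives $\int_0^\infty dE\,{\rm Im}K_0(E)/E=\frac\pi2K_0(0)$. Hence

$$
\int_0^\infty\frac{dw}{w}\,Q_{\rm pump}=8\pi\,\frac{\Gamma_L\Gamma_R(\Gamma_R-\Gamma_L)}{\Gamma^3}\,\sin\pi n . \tag{15}
$$

The Kondo temperature has dropped out. The value of the integral is fixed by the phase shift $\pi/2$ of the screened spin.

So far we have neglected charge fluctuations. At $T=0$ their effect can be bounded directly in the model (1), without passing to the Kondo Hamiltonian. We apply the pulse to the left lead and keep the dot level fixed. Equation (10) remains valid, so only its second term needs a new argument.

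Now $u$ is normalized and contains only positive energies. Let $|0\rangle$ be the ground state, with $H|0\rangle=0$, and let $b_\sigma^\dagger=\int dt\,u(t)\psi_\sigma^{{\rm out}\dagger}(t)$. Both $a_\sigma$ and $b_\sigma$ lower the energy and annihilate $|0\rangle$. We define

$$
|{\rm in}\rangle=a_\uparrow^\dagger a_\downarrow^\dagger|0\rangle,\qquad |{\rm out}\rangle=b_\uparrow^\dagger b_\downarrow^\dagger|0\rangle .
$$

The state with $F=f_L$ is $|{\rm in}\rangle$, and Eq. (10) gives

$$
Q=4q\,{\rm Re}\,(1-p_Rs-p_LM), \tag{16}
$$

$$
s=\langle0|b_\uparrow a^\dagger_\uparrow|0\rangle=\int dE\,\rho(E)[1-2K(E)],\qquad
M=\langle{\rm in}|\{b_\uparrow,a_\uparrow^\dagger\}|{\rm in}\rangle=\langle0|a_\downarrow b_\uparrow|{\rm in}\rangle .
$$

Since $\langle0|a_\downarrow b_\uparrow|{\rm out}\rangle=s^*$, we have

$$
|M-e^{2\pi in}s^*|\le\varepsilon\equiv\big\|\,|{\rm in}\rangle-e^{2\pi in}|{\rm out}\rangle\big\| .
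$$

To estimate $\varepsilon$, let $W(t)=e^{-iH_0t}W(0)e^{iH_0t}$ be the unitary operator which multiplies $\psi(x)$ by $e^{-i\phi(t-x)}$. It commutes with $H_0-i\partial_t$. For large $|t|$ it acts far from the dot, where $|0\rangle$ coincides with the Fermi sea, and by Eq. (8) it adds a pair in the orbital $u(t-x)$. With a suitable constant phase, $W(t)|0\rangle$ thus approaches $e^{-iHt}|{\rm in}\rangle$ for $t\to-\infty$ and $e^{-iHt}|{\rm out}\rangle$ for $t\to\infty$.

We put $\delta n=\hat n-n$, let $\phi$ run from $0$ to $2\pi$, and write

$$
e^{-iHt}|{\rm in}\rangle=W(t)\,e^{-i\phi(t)\delta n}|\Psi(t)\rangle .
$$

This transformation leaves the tunneling term invariant, so $i\partial_t|\Psi\rangle=(H-V\delta n)|\Psi\rangle$ with $|\Psi(-\infty)\rangle=|0\rangle$. Moreover $\varepsilon=\lim_{t\to\infty}\|\,|\Psi(t)\rangle-|0\rangle\|$. The pair is therefore equivalent to a pulse on the gate.

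Choose $\Lambda>0$ and set $|\xi\rangle=(H+\Lambda)^{-1}\delta n|0\rangle$. Then

$$
(H-V\delta n-i\partial_t)\big(|0\rangle+V|\xi\rangle\big)=-\big(\Lambda V+i\dot V+V^2\delta n\big)|\xi\rangle . \tag{17}
$$

By unitarity, $\varepsilon$ is at most the time integral of the norm of the right-hand side. We have $\|\delta n\|\le2$ and

$$
\int V\,dt=2\pi,\qquad\int|\dot V|\,dt=\frac4w,\qquad\int V^2dt=\frac{2\pi}w .
$$

The static charge susceptibility is $\chi_c=-\partial n/\partial\epsilon_d=2\langle0|\delta n\,H^{-1}\delta n|0\rangle$. Since $(H+\Lambda)^2\ge4\Lambda H$, it follows that $\langle\xi|\xi\rangle\le\chi_c/(8\Lambda)$. Thus

$$
\varepsilon\le\left[2\pi\Lambda+\frac{4+4\pi}{w}\right]\sqrt{\frac{\chi_c}{8\Lambda}} .
$$

Taking $\Lambda=2(1+\pi)/(\pi w)$ we find

$$
\Big|\,Q-4q\,{\rm Re}\big(1-p_Rs-p_Le^{2\pi in}s^*\big)\Big|\le4qp_L\,\varepsilon,\qquad
\varepsilon\le2\sqrt{\pi(1+\pi)\,\chi_c/w}. \tag{18}
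$$

Pulsing the two leads in turn pumps the charge $4qy\,{\rm Re}(M-s)$. This differs from $8qy\sin(\pi n)\,{\rm Im}(e^{-i\pi n}s)$ by at most $4q|y|\varepsilon$. With Eq. (6) these expressions reduce to Eqs. (12) and (13).

The bound holds for all parameters. Its constant does not depend on $U$, so it covers the limit $U\to\infty$ of Ref. [2]. In the Kondo regime $\chi_c$ is of order $\Gamma/\epsilon_d^2$ [18], and for $w\sim1/T_K$ the error is exponentially small in $|\epsilon_d|/\Gamma$.

We now return to the Kondo limit and consider other waveforms. Interpolating $I/q$ linearly between $p_L=0$ and $p_L=1$ gives, for any $V(t)$, an expression of the Tien–Gordon type,

$$
I_0(t)=8q\,{\rm Re}\int dt'\,K(t-t')f(t'-t)\left[p_R(e^{i\theta}-1)+p_L(1-e^{-i\theta})\right], \tag{19}
$$

with $\theta=\phi(t)-\phi(t')$. Equation (11) states that $I=I_0$ for the pulses (7).

In general $F=f+p_LD$, so the term of order $V^m$ in $K$ is a polynomial of degree at most $m$ in $p_L$. Equation (4) supplies one more factor of $V$. Hence $(I-I_0)/q$ starts at third order in $V$. Its cubic term is quadratic in $p_L$ and vanishes at both ends, so it is proportional to $q$.

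For the harmonic drive $V=\Delta\sin\Omega t$, Eq. (19) therefore gives the exact weak-drive pump current at all frequencies,

$$
\bar I=\frac{\Gamma qy}{2}\,\frac{\Delta^2}{\Omega^2}\int dE\,A_d(E)\left[f(E-\Omega)+f(E+\Omega)-2f(E)\right]+O(\Delta^4). \tag{20}
$$

For $\Gamma_L=\Gamma_R$ this current vanishes at any amplitude. Indeed, mirror symmetry makes $I$ odd in $V$, while $V\to-V$ is only a shift by half a period. The pump of Ref. [2] was computed for equal couplings and unequal amplitudes on the two leads. In that geometry it does not survive the Kondo limit.

Finally we determine how Eq. (19) fails. We will show that at low energies, for any waveform,

$$
I-I_0=\frac{q^2\cos\pi n}{24\pi}\,\frac{V B}{T_K^4}+O(T_K^{-5}),\qquad
B=2V\ddot V-3\dot V^2+V^4+4\pi^2T^2V^2 . \tag{21}
$$

For $v=1/V$ the equation $B=0$ reads $2v\ddot v-\dot v^2=4\pi^2T^2v^2+1$. Differentiation gives $\dddot v=4\pi^2T^2\dot v$. At $T>0$ the solutions are

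$$
v=A_+e^{2\pi Tt}+A_-e^{-2\pi Tt}+A_0,\qquad4\pi^2T^2(4A_+A_--A_0^2)=1,
$$

and at $T=0$ they are parabolas. Up to sign and a shift in time these are precisely the pulses (7). Thus, for $\cos\pi n\ne0$, no other nonzero waveform satisfies $I=I_0$ for all $T_K$.

To derive Eq. (21), put $Z(t)=2\pi\int dt'K_0(t,t')D(t',t)$, and let $\delta Z$ be its deviation from linear interpolation in $p_L$. Then $I-I_0=-(4q/\pi)\,{\rm Re}(e^{i\pi n}\delta Z)$.

Near the strong coupling fixed point the Hamiltonian is a series of local operators [21]. Order by order, $\psi^{\rm out}(t)$ is then a polynomial in the incoming fields and their derivatives at time $t$. By Wick's theorem, the coefficient of $T_K^{-m}$ in $\delta Z$ is a polynomial of dimension $m+1$ in $V$, its derivatives and $T^2$.

We have seen that each monomial contains at least three factors of $V$. Up to $m=4$ this leaves

$$
V^3;\qquad V^4,\ V^2\dot V;\qquad V^5,\ T^2V^3,\ V^3\dot V,\ V\dot V^2,\ V^2\ddot V .
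$$

The last one can be removed by subtracting a multiple of $VB$. What remains is a polynomial in $V$ and $\dot V$ which vanishes on all pulses (7). These pulses realize arbitrary values of $V>0$ and $\dot V$, so the remainder is zero. The coefficient of the cubic monomial $V^2\ddot V$ is proportional to $q$. Therefore $\delta Z=\kappa\,qVB/T_K^4+O(T_K^{-5})$ with a pure number $\kappa$.

We fix $\kappa$ at constant bias, choosing the chemical potentials $p_RV$ and $-p_LV$. With $\vartheta=\pi^2T^2$, the moments of $-dF/dE$ are $m_1=0$ and

$$
m_2=\frac\vartheta3+qV^2,\qquad m_3=qyV^3,\qquad m_4=\frac{7\vartheta^2}{15}+2q\vartheta V^2+q(1-3q)V^4 .
$$

By the same locality, the coefficient of $T_K^{-4}$ in $K_0$ has the form

$$
c_1E^4+c_2m_2E^2+c_3m_3E+c_4m_4+c_5m_2^2
$$

with constants $c_j$. To evaluate $Z=\int dE\,K_0D$ we need

$$
\int D\,dE=V,\qquad\int ED\,dE=\frac{yV^2}2,\qquad\int E^2D\,dE=\frac{(1-3q)V^3+\vartheta V}3,
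$$

$$
\int E^4D\,dE=\frac{(1-5q+5q^2)V^5}5+\frac{2(1-3q)\vartheta V^3}3+\frac{7\vartheta^2V}{15}.
$$

Since $y^2=1-4q$, this order of $Z$ depends on $p_L$ only through $q$. The terms containing $q$ must add up to $\kappa q(V^5+4\vartheta V^3)$. Comparing the coefficients of $q^2V^5$, $qV^5$ and $q\vartheta V^3$ gives

$$
c_1-c_2-2c_3-3c_4+c_5=0,\qquad
-c_1+\frac{c_2}3+\frac{c_3}2+c_4=\kappa,\qquad
-c_1+c_4+\frac{c_5}3=2\kappa . \tag{22}
$$

In equilibrium the same term of $K_0$ reads $g_1E^4+g_2\vartheta E^2+g_3\vartheta^2$, with $g_1=c_1$, $g_2=c_2/3$ and $g_3=7c_4/15+c_5/9$. Equations (22) yield $c_4=\kappa+g_2/2$ and $c_5=3\kappa+3g_1-3g_2/2$, so that

$$
\kappa=\frac{15g_3-5g_1-g_2}{12}.
$$

The equilibrium coefficients were calculated by Lesage and Saleur [21]:

$$
2g_1=\frac{35}{192}+7r,\qquad2g_2=\frac{19}{96}+10r,\qquad2g_3=\frac{11}{192}+3r,
$$

where $r$ is proportional to the coupling of the second irrelevant operator. It cancels, and we obtain $\kappa=-1/96$. This establishes Eq. (21).

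In conclusion, we have reduced the current of a Kondo dot under a family of strong, nonadiabatic pulses to its equilibrium Green function. The reduction is exact in the Kondo limit at all temperatures, and at zero temperature the error in the transferred charge is explicitly bounded for the Anderson model. It determines the Kondo pump throughout the crossover and provides a benchmark for approximate nonequilibrium methods. The line shape of the side peaks under a strong harmonic drive with $\Omega\sim T_K$ lies outside this solution. Lorentzian pulses are available in the laboratory [13], so the pumped charge and its sum rule may serve as a parameter-free test of Kondo screening, once the occupation and the ratio of the couplings are known.

---

[1] P. K. Tien and J. P. Gordon, Phys. Rev. **129**, 647 (1963).

[2] M. H. Hettler and H. Schoeller, Phys. Rev. Lett. **74**, 4907 (1995).

[3] A. Kogan, S. Amasha, and M. A. Kastner, Science **304**, 1293 (2004).

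[4] Y. Goldin and Y. Avishai, Phys. Rev. Lett. **81**, 5394 (1998).

[5] P. Nordlander, N. S. Wingreen, Y. Meir, and D. C. Langreth, Phys. Rev. B **61**, 2146 (2000).

[6] A. Kaminski, Yu. V. Nazarov, and L. I. Glazman, Phys. Rev. B **62**, 8154 (2000).

[7] V. Bruch, M. Pletyukhov, H. Schoeller, and D. M. Kennes, arXiv:2206.06263.

[8] J.-N. Herre, C. Karrasch, and D. M. Kennes, arXiv:2603.12844.

[9] K. Tsutsumi, Y. Teratani, R. Sakano, and A. Oguri, arXiv:2110.03226.

[10] A. Schiller and S. Hershfield, Phys. Rev. Lett. **77**, 1821 (1996); arXiv:cond-mat/0012163.

[11] For photon-assisted relations in interacting conductors see L. Mazzella, S. Ouacel, and I. Safi, arXiv:2603.12956, and references therein.

[12] L. S. Levitov, H. Lee, and G. B. Lesovik, J. Math. Phys. **37**, 4845 (1996); J. Keeling, I. Klich, and L. S. Levitov, Phys. Rev. Lett. **97**, 116403 (2006).

[13] J. Dubois *et al.*, Nature **502**, 659 (2013).

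[14] T. J. Suzuki, arXiv:1703.05198.

[15] T. Jonckheere, J. Rech, and B. Grémaud, arXiv:2610.37950.

[16] L. I. Glazman and M. E. Raikh, JETP Lett. **47**, 452 (1988).

[17] A.-P. Jauho, N. S. Wingreen, and Y. Meir, Phys. Rev. B **50**, 5528 (1994).

[18] A. C. Hewson, *The Kondo Problem to Heavy Fermions* (Cambridge University Press, 1993).

[19] I. Affleck and A. W. W. Ludwig, Phys. Rev. B **48**, 7297 (1993).

[20] M. Moskalets, arXiv:1702.01153.

[21] F. Lesage and H. Saleur, arXiv:cond-mat/9811172. Their scale $T_B$ is our $T_K$, and the bracket in their Eq. (18) is $2K_0$.
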